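\documentclass[11pt]{article}

\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sch}[thm]{Scholium}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Farb}{F}

\newcommand{\vp}{\varphi}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{\textbf{A short proof of the polynomial bound\\ for divisibility functions of linear groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Bou-Rabee and McReynolds that the residual finiteness growth $\Farb_\Gamma(n)$ of a finitely generated subgroup of $\GL(m,K)$ is at most polynomial. The exponent we obtain is $m^2$, for every field $K$. Exponents independent of the coefficient field were previously derived from Chebotarev density theorems for schemes and for function fields. Here these are replaced by one auxiliary polynomial, found by counting linear equations, together with the classical prime ideal theorem. The same proof removes a logarithmic factor from Franz's bound in positive characteristic.
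\end{abstract}

%-----------------------------------------------------------
\section{Introduction}

A group $\Gamma$ is \emph{residually finite} when each $\gamma\ne1$ survives in a finite quotient. The least order of such a quotient is denoted by $\D_\Gamma(\gamma)$, and $\D_\Gamma$ is called the \emph{normal divisibility function}. For a finite generating set $X$ with word length $\|\cdot\|_X$, Bou-Rabee \cite{B10} introduced the growth function
\[ \Farb_{\Gamma,X}(n)=\max\{\D_\Gamma(\gamma) : \gamma\neq 1,\ \|\gamma\|_X\le n\}. \]

Mal'cev \cite{M40} showed that finitely generated linear groups are residually finite. Polynomial bounds on $\Farb_{\Gamma,X}$ were found for many arithmetic groups in \cite{B10,BK12}. The main theorem of Bou-Rabee and McReynolds \cite[Theorem 1.1]{BM15} states that, for an infinite field $K$, every finitely generated $\Gamma<\GL(m,K)$ satisfies $\Farb_{\Gamma,X}(n)\preceq n^d$ with $d$ depending only on $m$ and $K$. We prove it in the following form.

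\begin{thm}\label{Main}
For any field $K$ and any finitely generated $\Gamma<\GL(m,K)$, we have $\Farb_{\Gamma,X}(n)\preceq n^{m^2}$.
\end{thm}

The delicate point is that the exponent must not depend on $\Gamma$. If the matrix entries generate an extension of degree $e$ of $\Q(x_1,\dots,x_s)$, the argument in \cite{BM15} gives the exponent $(2s+2)(em)^2$, which is unbounded as $\Gamma$ varies in $\GL(m,\C)$. A uniform exponent was obtained by Franz \cite[Theorem 1.1]{F17}, whose work is the closest to ours. For $m\geq2$, he proved the bound $(n\log n)^{m^2-1}$ in general, and $n^{m^2-1}$ in characteristic zero and over purely transcendental extensions of finite fields. He uses Serre's higher dimensional Chebotarev theorem in characteristic zero, and a separate argument with an effective Chebotarev theorem for function fields in positive characteristic.

Like these authors, we follow Mal'cev and map the coefficient ring to a finite field $\Fq$. To keep $q$ linear in the word length, we need an $\Fq$--point of a fixed hypersurface at which a given polynomial of small degree does not vanish. The existence of such a point (Lemma \ref{Point}) could be deduced from the Lang--Weil estimate \cite{LW54}, and thus from the Riemann hypothesis for curves. Our contribution is a direct proof by linear algebra, which is the same in every characteristic and dimension.

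The idea of an auxiliary polynomial that vanishes to high order after a Frobenius substitution is Stepanov's \cite{St69}. It was developed by Bombieri \cite{Bo74} and by Schmidt \cite{Sch76}, who also used it to get lower bounds by counting the roots that are not rational. Since we want one point and not an asymptotic count, we can keep the order of vanishing fixed. A single auxiliary polynomial then serves for all $q$, and we need no higher derivatives, Riemann--Roch theorem, or reduction to curves.

\paragraph{Notation and Conventions.} The relation $f\preceq g$ means that $f(n)\le Cg(Cn)$ for some constant $C$ and all $n$. Changing $X$ changes word lengths by a bounded factor, so we take $X=X^{-1}$ and write $\Farb_\Gamma$. We use two textbook facts about an algebraically closed field $k$ (see \cite[Chapter VIII, \S4]{Lang}). First, every finitely generated extension of $k$ is finite and separable over a purely transcendental one. Second, the tensor product over $k$ of two domains is a domain. Our only arithmetic input is Landau's prime ideal theorem \cite{La03}: if $A$ is the ring of integers of a number field and $\p$ runs over its nonzero prime ideals, then
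\begin{equation}\label{Landau}
\theta(t):=\sum_{\abs{A/\p}\le t}\log\abs{A/\p}\ \sim\ t \qquad (t\to\infty).
\end{equation}

%-----------------------------------------------------------
\section{A detour through finite fields}\label{Detour}

In this section, $A$ is a domain, $k$ is an algebraic closure of its fraction field, and $x=(x_1,\dots,x_s)$. We fix a polynomial $P\in A[x,y]$ that is monic of degree $e$ in $y$, is irreducible in $k[x,y]$, and has $\partial P/\partial y\ne0$. With a second set of variables $u=(u_1,\dots,u_s)$ and $v$, put
\[ R=A[x,y]/(P(x,y)),\qquad T=R\otimes_AR=R[u,v]/(P(u,v)). \]
The ring $R$ is free over $A[x]$ with basis $1,y,\dots,y^{e-1}$, and $T$ is free over $R[u]$ with basis $1,v,\dots,v^{e-1}$. Being free over $A$, they embed in the domains $R_k=k[x,y]/(P)$ and $R_k\otimes_kR_k$, respectively. Hence $R$ and $T$ are domains. Let $J$ be the ideal of $T$ generated by the elements $u_i-x_i$.

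Fix an integer $w\ge1$ that is at least the degree of $P$ in $x$. The \emph{weight} of a polynomial in $(x,y)$ is its degree when each $x_i$ counts $1$ and $y$ counts $w$. Weight in $(u,v)$ is defined in the same way. No monomial of $P$ outweighs $y^e$, so taking the remainder on division by $P$ never increases weight.

We first construct the auxiliary polynomial.

\begin{lemma}\label{Aux}
There are an integer $M\ge1$, a polynomial $\Psi\in A[x,y,u,v]$ of weight less than $M$ in $(u,v)$, and a nonzero $N\in A[x,u]$ such that, in $T$,
\[ (v-y)^M\Psi\in J^M\qquad\text{and}\qquad N\in\Psi T. \]
\end{lemma}

\begin{proof}
There are $\nu(M)=\binom{M+s-1}{s}$ monomials of degree less than $M$ in $s$ variables. Since $\nu(M-ew)/\nu(M)\to1$, we can fix $M>ew$ with
\begin{equation}\label{Count}
e\bigl(\nu(M)-\nu(M-ew)\bigr)<\nu(M).
\end{equation}
Factor $P(x,v)=(v-y)Q$ in $R[v]$. In $T$, we have $(v-y)Q=P(x,v)-P(u,v)\in J$, and we can write
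\[ Q^M=\sum_{j<e}Q_jv^j,\qquad Q_j\in R[u]. \]
The homomorphism $T\to R$ given by $(u,v)\mapsto(x,y)$ sends $Q$ to $\partial P/\partial y$, which is nonzero in $R$. Therefore $Q_{j_0}(x)\neq0$ for some $j_0$.

Expand all elements of $R[u]$ in powers of $u-x$. We seek $h\in R[u]$ of degree less than $M$ such that none of the $e$ products $hQ_j$ has a term whose degree lies in $[M-ew,M)$. This is a homogeneous linear system over the domain $R$ in the coefficients of $h$. By (\ref{Count}) it has fewer equations than unknowns, so it has a solution $h\ne0$.

Let $\Psi_j$ be the sum of the terms of $hQ_j$ of degree less than $M$, and put $\Psi=\sum_{j<e}\Psi_jv^j$, with coefficients lifted from $R$ to $A[x,y]$. As $\deg\Psi_j<M-ew$, the weight of $\Psi$ in $(u,v)$ is less than $M$. Moreover,
\[ (v-y)^M\Psi\equiv h\,\bigl((v-y)Q\bigr)^M\equiv0 \pmod{J^M}. \]

The lowest homogeneous part of $hQ_{j_0}$ is $Q_{j_0}(x)$ times that of $h$, and so has degree less than $M$. Thus $\Psi_{j_0}\ne0$, and $\Psi\neq0$ in $T$. Finally, the domain $T$ is integral over $A[x,u]$. The constant term $N$ of a monic equation of least degree for $\Psi$ is nonzero and lies in $\Psi T$.
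\end{proof}

Substituting $(x^q,y^q)$ for $(u,v)$, where $x^q=(x_1^q,\dots,x_s^q)$, now produces the points we need.

\begin{lemma}\label{Point}
There are a nonzero $b\in A$ and a constant $C_0$ with the following property. Let $g\in A[x]$, and let $A\to\Fq$ be a homomorphism under which $b$ and the polynomial $g$ remain nonzero. If $q>C_0(1+\deg g)$, then this homomorphism extends to $\vp\colon R\to\Fq$ with $\vp(g)\ne0$.
\end{lemma}

\begin{proof}
Take $M,\Psi,N$ from Lemma \ref{Aux}. Let $b$ be a nonzero coefficient of $N$, and let $C_0\geq 2M$ bound both the degree of $N$ and the weight of $\Psi$ in $(x,y)$. From now on we read all coefficients in $\Fq$. Put $S=\Fq[x,y]/(P)$, and let $I$ be the ideal of $\Fq[x]$ generated by the polynomials $x_i^q-x_i$.

Observe that \emph{a nonzero element of $I^M$ has degree at least $qM$}. Indeed, the products $\prod_i x_i^{\beta_i}(x_i^q-x_i)^{\alpha_i}$ with $0\le\beta_i<q$ span $\Fq[x]$, so those with $\sum\alpha_i\ge M$ span $I^M$. The top homogeneous parts of the latter are the distinct monomials $x^{\beta+q\alpha}$, each of degree at least $qM$.

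Suppose that $\vp$ does not exist, so that $g$ vanishes at every zero of $P$ in $\Fq^{s+1}$. Then $g$ is a multiple of $P$ in the ring of all functions $\Fq^{s+1}\to\Fq$, which is $\Fq[x,y]/(I,y^q-y)$. Hence $g\in IS+(y^q-y)S$, and so
\[ g^{2M}\in I^MS+(y^q-y)^MS. \]
Since $P(x^q,y^q)=P(x,y)^q$, the substitution $(u,v)\mapsto(x^q,y^q)$ defines a homomorphism $T\to S$. Writing $\psi=\Psi(x,y,x^q,y^q)$, we get from Lemma \ref{Aux} that
\[ (y^q-y)^M\psi\in I^MS\qquad\text{and}\qquad N(x,x^q)\in\psi S. \]
It follows that $g^{2M}\psi\in I^MS$. On the other hand, the weight of $g^{2M}\psi$ is at most
\[ 2M\deg g+C_0+q(M-1)<qM. \]
Its coordinates in the $\Fq[x]$--basis $1,y,\dots,y^{e-1}$ of $S$ therefore lie in $I^M$ and have degree less than $qM$. By the observation above, they vanish.

Thus $g^{2M}\psi=0$ in $S$, and so $g^{2M}N(x,x^q)=0$ in the subring $\Fq[x]$. However, $g$ and $N$ are nonzero over $\Fq$ by hypothesis. As $q>\deg N$, the substitution $u=x^q$ keeps the monomials of $N$ distinct, so $N(x,x^q)\neq0$ as well. This is a contradiction.
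\end{proof}

%-----------------------------------------------------------
\section{Proof of Theorem \ref{Main}}\label{ProofSection}

The plan is as follows. After inverting one polynomial, the entries of $\Gamma$ lie in a ring $R$ of the kind just studied. The non-triviality of a word of length $n$ is then witnessed by a polynomial $g$ whose degree is at most linear in $n$. We choose a field of order comparable to $n$ over which $g$ is still nonzero, and apply Lemma \ref{Point}.

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $K$ is algebraically closed. Let $k\subset K$ be the algebraic closure of the prime field, and let $L$ be generated over $k$ by the entries of the matrices in $X$. Then $L$ is finite and separable over a purely transcendental extension $k(x)=k(x_1,\dots,x_s)$, where $s=0$ is allowed. By the primitive element theorem, $L=k(x)[y]$. After multiplying $y$ by a nonzero element of $k[x]$, we may assume that its monic minimal polynomial $P$ lies in $k[x,y]$ and, in characteristic zero, has algebraic integer coefficients. It is irreducible in $k[x,y]$, and $\partial P/\partial y\ne0$ by separability.

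Write the entries of the generators as polynomials in $y$ over $k(x)$ and clear denominators. Only finitely many coefficients are involved. We thus obtain a ring $A\subset k$, either a finite field or the ring of integers of a number field, and a nonzero $\Phi\in A[x]$ such that
\[ P\in A[x,y]\qquad\text{and}\qquad \Phi X\subset\Mat(m,R),\quad\text{where } R=A[x,y]/(P)\subset L. \]
In particular, $\Gamma<\GL(m,R[1/\Phi])$. Take $b$ and $C_0$ from Lemma \ref{Point}.

Let $\gamma\ne1$ have length $n$. All constants below are independent of $\gamma$ and $n$. Choose a nonzero entry $f\in R$ of $\Phi^n(\gamma-1)$ and set
\[ g=\Phi\cdot\Nm(f)\in A[x], \]
where $\Nm(f)$ is the determinant of multiplication by $f$ on the free $A[x]$--module $R$. Then $g\ne0$ because $R$ is a domain, and $\Phi f$ divides $g$ in $R$ by the Cayley--Hamilton theorem.

To estimate $g$, replace each element of $R$ by its $e\times e$ multiplication matrix. This turns $\Phi^n\gamma$ and $\Phi^n\cdot1$ into products of $n$ matrices from a fixed finite subset of $\Mat(em,A[x])$, and $\Nm(f)$ is an $e\times e$ minor of their difference. Consequently, for some constant $C_1$,
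\begin{equation}\label{Size}
\deg g\le C_1n\qquad\text{and}\qquad\abs{\sigma(c)}\le C_1^{\,n}
\end{equation}
for every coefficient $c$ of $g$ and every embedding $\sigma\colon A\to\C$. The second bound, which is vacuous for finite $A$, holds because the sum of the absolute values of the coefficients is subadditive and submultiplicative on $\C[x]$.

Fix a nonzero coefficient $c$ of $g$ and put $t=C_0(1+C_1n)$. We claim that, for some constant $C_2$, there is a homomorphism $A\to\Fq$ that does not kill $bc$ and has $t<q\le C_2n$.

\textbf{Case 1.} $A$ is a finite field. Take for $q$ the least power of $\abs{A}$ exceeding $t$.

\textbf{Case 2.} $A$ is a ring of integers. In the sum (\ref{Landau}), the primes containing $bc$ contribute at most $\log\abs{A/bcA}=\sum_\sigma\log\abs{\sigma(bc)}$, and the primes with $\abs{A/\p}\le t$ contribute $\theta(t)$. By (\ref{Size}) and (\ref{Landau}), both quantities are at most a constant times $n$. If $C_2$ is large enough, then $\theta(C_2n)$ exceeds their sum for all $n\geq1$. Hence some prime $\p$ has $bc\notin\p$ and $t<\abs{A/\p}\le C_2n$, and we take $\Fq=A/\p$.

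In both cases, Lemma \ref{Point} gives $\vp\colon R\to\Fq$ with $\vp(g)\ne0$. Then $\vp(\Phi)\neq0$ and $\vp(f)\ne0$. So $\vp$ extends to $R[1/\Phi]$ and does not kill the entry $f/\Phi^n$ of $\gamma-1$. It induces a homomorphism $\Gamma\to\GL(m,\Fq)$ under which $\gamma$ survives, and therefore
\[ \D_\Gamma(\gamma)\le q^{m^2}\le(C_2n)^{m^2}.\qedhere \]
\end{proof}

%-----------------------------------------------------------
\section{Final remarks}

The lemmas of Section \ref{Detour} serve only to make the exponent independent of $\Gamma$. A reader content with an exponent that depends on the coefficient field, as in the argument of \cite{BM15}, can omit both. Take $b=C_0=1$ in Section \ref{ProofSection}. Since $q>\deg g$, there is $a\in\Fq^s$ with $g(a)\ne0$, and $P(a,y)$ has a root in a field of order at most $q^e$. This already gives $\Farb_\Gamma(n)\preceq n^{em^2}$.

In the other direction, the exponent in Theorem \ref{Main} can be lowered by one by treating scalar matrices separately, as Franz does.

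\begin{sch}
If $m\ge2$, then $\Farb_\Gamma(n)\preceq n^{m^2-1}$ for any field $K$ and any finitely generated $\Gamma<\GL(m,K)$.
\end{sch}

\begin{proof}
If $\gamma$ is not scalar, take for $f$ a nonzero off-diagonal entry of $\Phi^n\gamma$, or a nonzero difference of two diagonal entries. The bounds (\ref{Size}) hold as before. The image of $\gamma$ is now non-scalar, so $\gamma$ survives in $\PGL(m,\Fq)$, which has order at most $q^{m^2-1}$. If $\gamma$ is scalar and $\det\gamma\ne1$, apply Section \ref{ProofSection} to $\gamma^m=(\det\gamma)\cdot1$. Taking determinants, we see that $\gamma$ survives in $\Fq^\times$ with $q\le C_2mn$. At most $m$ elements remain, and $\D_\Gamma$ is finite on them by Theorem \ref{Main}.
\end{proof}

This recovers the bounds on $\Farb_\Gamma$ in \cite[Theorem 1.1]{F17} and removes the factor $\log n$ that appears there in positive characteristic. For $m\ge3$, the exponent $m^2-1$ is attained by $\SL(m,\Z)$; see \cite{B10,BK12}.

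%-----------------------------------------------------------
\end{document}
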